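# Hidden strange attractors in a three-neuron Hopfield network with a single stable equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a three-neuron Hopfield network whose only equilibrium is exponentially stable can have two coexisting hidden strange attractors. The set of weights for which this happens is not Lebesgue null. Nearby weights give infinitely many hidden stable cycles, or hidden transient chaos that persists under all small changes of the weights. The numbers of neurons and of connections are minimal, and the proof uses no computer.

**Keywords:** Hopfield neural network; Hidden attractor; Strange attractor; Transient chaos; Limit cycle

## 1 Introduction

A Hopfield Neural Network (HNN) consists of leaky units coupled through a sigmoid [1]. With nonsymmetric weights, three units can already behave chaotically. This has been observed numerically [2] and supported by computer-assisted verifications of horseshoes [3,4]. A horseshoe does not attract, however. It explains transient chaos, in which an orbit is irregular for a finite time, but it does not imply that chaos lasts for typical initial data.

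A second question is whether the chaotic motion can be reached from an equilibrium. We use the terminology of [5] and [6].

**Definition 1.** An attractor is *hidden* if its basin misses some neighborhood of the set of equilibria. A nonattracting invariant set is *hidden* if no orbit from such a neighborhood accumulates on it. A *strange attractor* is a compact invariant set, other than an equilibrium or a cycle, whose basin has nonempty interior and which contains a dense forward orbit with a positive Lyapunov exponent.

Danca and Kuznetsov [7] studied a three-neuron HNN with three unstable equilibria. They found numerically two symmetric chaotic transients, lasting about 500 time units, and gave numerical evidence that these are hidden. Numerical reports of lasting hidden chaos, and of infinitely many hidden attractors, concern networks augmented by memristors [8,9]. Outside neural networks, chaos with one stable equilibrium was found numerically in [10], and a horseshoe was then verified by computer [11]. We know of no earlier proof that an HNN with three neurons has a hidden chaotic attractor.

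This paper gives such a proof, for the wiring diagram of [7]. The chaos is permanent, and it is hidden because the network has a single equilibrium, which is stable.

Several ideas are borrowed. The weak coupling limit is as in [12], and the splitting calculation is Melnikov's method for slowly varying oscillators [13]. Chaos created by a disappearing saddle-node goes back to Shilnikov [14], and non-transverse homoclinic orbits to a saddle-node were studied in [15]. The rescaling of the return map follows [16]. The new step is to construct such an orbit in an HNN so that only a stable equilibrium is left when the saddle-node disappears.

## 2 The Hopfield network and its equilibria

We consider

$$\dot x_i=-x_i+\sum_{j=1}^3w_{ij}f(x_j),\qquad i=1,2,3. \tag{1}$$

The activation $f$ is $C^\infty$, odd and bounded, and satisfies

$$f'>0,\qquad f(x)<x\ \text{ for }x>0,\qquad f(x)=x-\eta x^3+O(x^5),\quad\eta>0.$$

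Examples are $\tanh$ and $\arctan$. System (1) is symmetric under $x\mapsto-x$. Let $\mathcal W$ be the seven-dimensional space of matrices with $w_{13}=w_{32}=0$. It contains the matrix of [7].

**Theorem 2.** *Every neighborhood of the identity matrix contains a nonempty open set $\mathcal O$ of matrices $W$ for which the origin is the only equilibrium of (1) and is exponentially stable. Moreover:*

1. *The matrices $W\in\mathcal O$ for which (1) has two disjoint hidden strange attractors $H_1$ and $H_2=-H_1$ do not form a Lebesgue null set.*
2. *For $W$ in a residual subset of a nonempty open subset of $\mathcal O$, system (1) has infinitely many hidden stable limit cycles.*
3. *For all $W$ in a nonempty open subset of $\mathcal O$, there are disjoint forward invariant open sets $N_1$ and $N_2=-N_1$. Each $N_i$ contains a hidden hyperbolic horseshoe and a hidden stable cycle $C_i$, and almost every orbit in $N_i$ tends to $C_i$.*

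*The same statements hold within $\mathcal W$, with its own topology and Lebesgue measure.*

Below, "smooth" means $C^k$ for a fixed large $k$, and $\mathrm{Id}$ is the identity matrix.

### 2.1 Weak coupling

Put $W=\mathrm{Id}+\tau A$ and $x=\sqrt{\tau/\eta}\,\hat x$, and use $\tau t$ as time. Then (1) becomes an $O(\tau)$ perturbation, in $C^k$ on compact sets, of

$$\dot{\hat x}_i=(A\hat x)_i-\hat x_i^3. \tag{2}$$

**Lemma 3.** *Let $\mathcal A$ be a compact set of Hurwitz matrices for which (2) has no nonzero equilibrium. For $A$ near $\mathcal A$ and small $\tau>0$, the origin is the only equilibrium of (1) and is exponentially stable.*

*Proof.* The Jacobian at the origin is $\tau A$. Equilibria satisfy $x=Wf(x)$, so they lie in a fixed bounded set. On that set $|x_i-f(x_i)|\ge C|x_i|^3$ for some $C>0$. Since $x-f(x)=\tau Af(x)$ and $|f(x_i)|\le|x_i|$, we get $\|x\|^2=O(\tau)$. Thus $\hat x$ lies in a fixed ball. There the rescaled field is $C^1$-close to a field with exactly one zero, which is nondegenerate. Hence it has exactly one zero too. ∎

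### 2.2 The weights

Take parameters $\alpha,\beta>0$, $c,d\in\mathbb R$ and a small $\gamma>0$. Set

$$k_1=\gamma^{-1}+\alpha,\quad k_0=\gamma^{-1}k_1+\beta,\quad m=\gamma^3(k_1-1),\quad\kappa=\gamma^2k_0-m-\gamma^3d.$$

Then $m=\gamma^2+O(\gamma^3)$ and $\kappa=1+O(\gamma)$ are positive. Our matrix is $A=\Omega B\Omega^{-1}$, where $\Omega=\operatorname{diag}(\gamma^2,\sqrt{\gamma\kappa},\gamma)$ and

$$B=\begin{bmatrix}-1&1&0\\ k_1-1-k_0&1-k_1&k_0+\gamma^4c\\ -\gamma^{-1}&0&\gamma^{-1}\end{bmatrix}.$$

Note that $A\in\mathcal W$ and $\operatorname{tr}A=-\alpha$. In the variables $y=\Omega^{-1}\hat x$, system (2) reads

$$\dot y=By-(\gamma^4y_1^3,\ \gamma\kappa y_2^3,\ \gamma^2y_3^3)^T.$$

Write $u=y_3$ and $D=d/dt$. The third and first equations give

$$y_1=u-\gamma\dot u-\gamma^3u^3,\qquad y_2=y_1+\dot y_1+\gamma^4y_1^3.$$

So $(u,\dot u,\ddot u)$ are global coordinates, in which the symmetry is still the change of sign. The second equation becomes

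$$(D^2+k_1D+k_0)y_1+\gamma^4(D+k_1-1)y_1^3-(k_0+\gamma^4c)u+\gamma\kappa y_2^3=0.$$

Substituting for $y_1$ in the first term and dividing by $-\gamma$, we obtain

$$(D^3+\alpha D^2+\beta D+\gamma^3c)u=\kappa y_2^3+(\gamma^3D+m)y_1^3-\gamma^2(D^2+k_1D+k_0)u^3. \tag{3}$$

All coefficients of (3) are polynomials in $\gamma$. At $\gamma=0$ it reduces to

$$\dddot u+\alpha\ddot u+\beta\dot u=(u+\dot u)^3-u^3. \tag{4}$$

We may write (3) as

$$\dddot u+K_2\ddot u+K_1\dot u+G(u)=0, \tag{5}$$

where $K_1,K_2$ are polynomials in $u,\dot u,\ddot u$ and the parameters. At $\gamma=0$ we have $K_1(u,0,0)=\beta-3u^2$. The equilibria are the zeros of $G$.

### 2.3 The equilibria

**Lemma 4.** *Fix $\beta>0$, and let $\alpha$ and $u_*$ range over compact subsets of $(0,\infty)$. For small $\gamma$ there are smooth functions $c_*,d_*$ of $(\gamma,\alpha,u_*)$ such that the choice $c=c_*+\nu$, $d=d_*$ gives*

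$$G(u)=\gamma^3u\left[\nu+(u^2-u_*^2)^2\rho(u)\right],\qquad\rho>0\ \text{on }\mathbb R. \tag{6}$$

*For small $\gamma>0$ and $0<\nu\le1$, system (2) has no nonzero equilibrium and $A$ is Hurwitz.*

*Proof.* Put $\xi=u^2$. For constant $u$ we have $y_1=\theta_1u$ and $y_2=\theta_2u$, where

$$\theta_1=1-\gamma^3\xi,\qquad\theta_2=\theta_1+\gamma^4\xi\theta_1^3.$$

Using $\gamma^2k_0=m+\kappa+\gamma^3d$ in (3), we find $G=\gamma^3u\,g(\xi)$ with

$$g=c+d\xi+\xi^2\psi,\qquad\psi=m(1+\theta_1+\theta_1^2)+\kappa(1-\gamma\theta_1^3)(1+\theta_2+\theta_2^2).$$

At $\gamma=0$ we have $\psi=3$. By the implicit function theorem, the equations $g(u_*^2)=g'(u_*^2)=0$ determine $(c_*,d_*)$ near $(3u_*^4,-6u_*^2)$.

Since $\theta_1\le1$ and $1+\theta+\theta^2\ge3/4$, we have $\psi\ge\frac34\kappa(1-\gamma)\ge\frac12$ for all $\xi\ge0$. Hence $g>0$ beyond some $\xi_0$ independent of $\gamma$. On $[0,\xi_0]$ we have $g''>0$ for small $\gamma$. As $\psi$ does not depend on $c$, this proves (6).

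Finally, the characteristic polynomial of $A$ is $\ell^3+\alpha\ell^2+\beta\ell+\gamma^3c$. It is Hurwitz because $0<\gamma^3c<\alpha\beta$. ∎

From now on $c$ and $d$ are chosen as in Lemma 4.

## 3 Hidden attractors of the HNN

We first find a tangency in the limit equation (4). We then turn it into a homoclinic orbit to the equilibrium $(u_*,0,0)$, which exists for $\nu=0$. The strange attractors appear for $\nu>0$, when that equilibrium has disappeared.

### 3.1 A tangency in the limit equation

Every point $(u,0,0)$ is an equilibrium of (4). Its eigenvalues are $0$ and the roots of $\ell^2+\alpha\ell+\beta-3u^2$. Thus a compact segment $L$ of the half-line $u>\sqrt{\beta/3}$ is normally hyperbolic. The separatrices of its points form a stable surface $\mathcal M^s$ and an unstable surface $\mathcal M^u$.

Suppose that two invariant surfaces meet a cross-section in graphs over a coordinate $z$, with difference $\Delta(z,\alpha)$. We speak of a *generic tangency* at a point where

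$$\Delta=\Delta_z=0,\qquad\Delta_{zz}\ne0,\qquad\Delta_\alpha\ne0.$$

By the implicit function theorem, a generic tangency persists, at a nearby $\alpha$, under $C^2$-small perturbations of $\Delta$.

**Lemma 5.** *There are $\alpha_0,\beta>0$ and $\sqrt{\beta/3}<u_-<u_+$ such that, at $\alpha=\alpha_0$, the surfaces $\mathcal M^u$ and $\mathcal M^s$ have a generic tangency along an orbit going from $(u_+,0,0)$ to $(u_-,0,0)$.*

*Proof.* **The splitting function.** Put $\beta=\varepsilon^2$ and $\alpha=3\varepsilon^2\lambda$. Replace $u$ by $\varepsilon u$ and $t$ by $t/\varepsilon$. Then (4) is equivalent to

$$\dot u=v,\qquad\dot v=z-u+u^3-3\varepsilon\lambda v,\qquad\dot z=3\varepsilon uv^2+\varepsilon^2v^3. \tag{7}$$

The equilibria are $(s,0,s-s^3)$. For $1/\sqrt3<s<1$ the function $z=s-s^3$ is decreasing; denote its inverse by $s(z)$.

At $\varepsilon=0$, both $z$ and $\mathcal H=v^2/2+u^2/2-u^4/4-zu$ are conserved. Each of these saddles then has the homoclinic loop

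$$v^2=\tfrac12(s-u)^2\left[(u+s)^2-r^2\right],\qquad r-s\le u<s,\qquad r=\sqrt{2-2s^2}.$$

Along the loop $\oint u^jv^2\,dt=\sqrt2\,I_j$, where

$$I_j(s)=\int_{r-s}^su^j(s-u)\sqrt{(u+s)^2-r^2}\,du.$$

The function $h=\mathcal H(u,v,z)-\mathcal H(s(z),0,z)$ vanishes at the saddles and satisfies

$$\dot h=-3\varepsilon\lambda v^2+(s(z)-u)\dot z.$$

Use $(z,h)$ as coordinates on the section $v=0$ near the turning point $u=r-s$. The separatrices depend smoothly on $(s,\lambda,\varepsilon)$, and they approach the saddle exponentially, locally uniformly in these parameters. Integrating $\dot z$ and $\dot h$ along them, we find that the unstable ($+$) and stable ($-$) separatrices meet the section at

$$z=s-s^3\pm\tfrac{3\varepsilon}{\sqrt2}I_1+O(\varepsilon^2),\qquad h=\pm\tfrac{3\varepsilon}{\sqrt2}M+O(\varepsilon^2), \tag{8}$$

where

$$M(s,\lambda)=sI_1-I_2-\lambda I_0.$$

The remainders are smooth. Therefore $\Delta/\varepsilon=3\sqrt2\,M(s(z),\lambda)+O(\varepsilon)$ in $C^2$.

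**A zero of $M$.** The ratio $(sI_1-I_2)/I_0$ is a weighted mean of $u(s-u)$ over the loop. It tends to $0$ as $s\to1/\sqrt3$. It is positive for $s^2<2/3$, since the loop then lies in $u>0$. It has a negative limit as $s\to1$, since $I_1\to0$.

The ratio therefore attains a maximum $\lambda_0>0$ at an interior point $s_0$. The analytic function $M(\cdot,\lambda_0)$ is nonpositive and has a zero of finite even order at $s_0$. Also $M_\lambda=-I_0\neq0$, and $I_1(s_0)>0$ because $s_0I_1=I_2+\lambda_0I_0$.

**The zero is exactly double.** Put $R=\sqrt{6s^2-2}$ and $J=\int_r^{2s}\sqrt{w^2-r^2}\,dw$. The substitution $w=u+s$ and integration by parts give

$$I_0=2sJ-\frac{R^3}3,\qquad I_1=\frac{sR^3-(3s^2+1)J}2,\qquad I_2=2sJ-\frac{(3s^2+4)R^3}{15}.$$

Let $\xi=s^2$, $P_1=21\xi+8+10\lambda_0$ and $P_2=3\xi+5+4\lambda_0$. Then $M(s,\lambda_0)=R^3P_1/30-sP_2J/2$, so

$$\Phi(s):=-\frac{2M(s,\lambda_0)}{sP_2r^2}=\frac J{r^2}-\frac{R^3P_1}{30sP_2(1-\xi)}.$$

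Since $J/r^2=\int_1^{2s/r}\sqrt{w^2-1}\,dw$, its derivative in $s$ is $R/(1-\xi)^2$. Hence

$$\Phi'(s)=\frac{R\,P(\xi)}{30\xi P_2^2(1-\xi)^2},\qquad P=30\xi P_2^2-R^2P_1P_2\,\xi(1-\xi)\,\Theta,$$

where

$$\Theta=\frac{18}{6\xi-2}+\frac{42}{P_1}-\frac1\xi-\frac6{P_2}+\frac2{1-\xi}.$$

The coefficient of $1/\xi$ in $\Theta$ at infinity is $3+2-1-2-2=0$. Thus $P$ is a polynomial of degree at most three. It is nonzero, since $P(0)=-2P_1(0)P_2(0)$.

Suppose that the zero at $s_0$ had order at least four. Then $P$ would have a triple root at $s_0^2$. Since $\Phi(1/\sqrt3)=\Phi(s_0)=0$, Rolle's theorem would give a further root in $(1/3,s_0^2)$. This is impossible, so $M_{ss}(s_0,\lambda_0)\neq0$.

**Conclusion.** For small $\varepsilon>0$, the implicit function theorem gives a generic tangency near $(s_0,\lambda_0)$. By (8), along the tangency orbit $z$ increases by $3\sqrt2\,\varepsilon I_1(s_0)+O(\varepsilon^2)>0$. As $s(z)$ is decreasing, the final saddle has smaller $u$ than the initial one. Fix such an $\varepsilon$ and undo the scaling. ∎

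### 3.2 A homoclinic orbit to a saddle-node

Choose $L$ with $[u_-,u_+]$ in its interior. Let $u_*$ range over a nontrivial compact interval inside $(u_-,u_+)$, and take $\nu=0$.

By Fenichel's theorem [17, Theorem 9.1], for small $\gamma$ the segment $L$ persists as a locally invariant curve $L_\gamma$. So do its stable and unstable surfaces and their invariant fibrations. All of these depend smoothly on the parameters. Hence the generic tangency persists at some $\alpha=\alpha_1(\gamma,u_*)$ near $\alpha_0$. Call its orbit $\Gamma$.

The curve $L_\gamma$ is a graph $\dot u=V(u)$, $\ddot u=VV'$. Substitution in (5) gives

$$V\left[(VV')'+K_2V'+K_1\right]=-G(u). \tag{9}$$

The bracket tends to $\beta-3u^2<0$ as $\gamma\to0$. By (6), for small $\gamma>0$ the function $V$ is positive except for a double zero at $u_*$.

The orbit $\Gamma$ lies in the unstable fiber of a point near $u_+>u_*$, and in the stable fiber of a point near $u_-<u_*$. It is therefore homoclinic to the saddle-node $O=(u_*,0,0)$. In both time directions it approaches $O$ at an algebraic rate.

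Let $\sigma^u>0$ and $-\sigma^s<0$ be the nonzero eigenvalues at $O$. In the limit $\gamma=0$ we have $\sigma^s-\sigma^u=\alpha_0>0$, and $\sigma^s/\sigma^u$ is strictly monotone in $u_*$. For small $\gamma>0$ this ratio is thus a continuous nonconstant function of $u_*$. We fix $\gamma$ and $u_*$ so that

$$\sigma^s>\sigma^u,\qquad\sigma^s/\sigma^u\notin\mathbb Q.$$

The remaining parameters are $(\alpha,\nu)$, near $(\alpha_1,0)$. The compact sets $\overline\Gamma$ and $-\overline\Gamma$ are disjoint. Fix a neighborhood $\mathcal N$ of $\overline\Gamma$ whose closure is disjoint from that of $-\mathcal N$.

### 3.3 The return map

**Lemma 6.** *For small $\nu>0$ there is a nonconstant affine reparametrization $\alpha=\alpha(a)$, $a\in[1,3]$, with values near $\alpha_1$, and a return map $F_{\nu,a}$ of (2) on a square $|X|,|Y|\le3$, such that*

$$F_{\nu,a}(X,Y)\longrightarrow(a-X^2,\,0)\qquad(\nu\to0)$$

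*in $C^4$ with respect to $(X,Y,a)$. The family depends continuously on $\nu$, and the orbit segments defining it lie in $\mathcal N$.*

*Proof.* **Local passage.** Since $\sigma^s/\sigma^u$ is irrational, Takens' partial linearization theorem applies in its version for families [18,19]. It provides $C^k$ coordinates on a box in $\mathcal N$ around $O$, depending $C^k$ on $(\alpha,\nu)$, in which

$$\dot\zeta=V(\zeta),\qquad\dot p=\sigma^u(\zeta)p,\qquad\dot q=-\sigma^s(\zeta)q.$$

The coefficients depend on the parameters. The $\zeta$-axis is a center manifold, and we parametrize it by $\zeta=u-u_*$.

Identity (9) holds on this manifold too, and at $O$ its bracket equals $K_1(O)=-\sigma^u\sigma^s<0$. After shrinking the box, (6) shows that $V$ lies between two positive multiples of $\nu+\zeta^2$ for $\nu\ge0$. We may also assume that $\sigma^s-\sigma^u$ has a positive lower bound.

For small fixed $\delta>0$, the orbit $\Gamma$ leaves $O$ through $\Sigma_+=\{\zeta=\delta\}$ and returns through $\Sigma_-=\{\zeta=-\delta\}$. For $\nu>0$ the passage from $\Sigma_-$ to $\Sigma_+$ is $(p,q)\mapsto(Up,Sq)$, where

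$$\log U=\int_{-\delta}^\delta\frac{\sigma^u}V\,d\zeta,\qquad\log S=-\int_{-\delta}^\delta\frac{\sigma^s}V\,d\zeta.$$

Consequently, for some $C>0$,

$$U^{-1}+US\le2e^{-C/\sqrt\nu},\qquad|\partial_\alpha^j\log U|+|\partial_\alpha^j\log S|=O(\nu^{-j-1}). \tag{10}$$

**Global passage.** For $\nu=0$ and $\alpha$ near $\alpha_1$, orbits tending to $O$ within the box have $p=0$, and orbits issuing from $O$ have $q=0$. Near $\Gamma$, the surfaces of Section 3.2 therefore have the traces $\{q=0\}\subset\Sigma_+$ and $\{p=0\}\subset\Sigma_-$.

The generic tangency then implies that the map $\Sigma_+\to\Sigma_-$ along $\Gamma$ has the form

$$\bar p=\mu+e_1\xi^2+e_2q+O(|\xi|^3+|\xi q|+q^2),\qquad\bar q=q_0+O(|\xi|+|q|).$$

Here $\xi=p-p_0$, and $p_0$ is the critical point of $\bar p(\cdot,0)$. The quantities $p_0,q_0,\mu,e_1,e_2$ are smooth in $(\alpha,\nu)$. At $(\alpha_1,0)$ we have $\mu=0$, $\mu_\alpha\ne0$ and $e_1\ne0$.

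**Rescaling.** On $\Sigma_+$ put

$$\xi=-\frac X{e_1U},\qquad q=Sq_0+S^{1/2}U^{-3/2}Y.$$

The composition $(p,q)\mapsto(U\bar p,S\bar q)$ becomes

$$\bar X=-e_1U^2\tilde\mu-X^2+O\big(U^{-1}+\sqrt{US}\big),\qquad\bar Y=O\big(\sqrt{US}\big), \tag{11}$$

where $\tilde\mu=\mu+e_2Sq_0-p_0/U$. By Taylor's formula, the remainder bounds also hold for derivatives in $(X,Y)$. Differentiation in $\alpha$ costs only powers of $1/\nu$, by (10).

Again by (10), $\tilde\mu(\cdot,\nu)\to\mu(\cdot,0)$ with derivatives. So $\tilde\mu$ has a simple zero $\alpha_\nu\to\alpha_1$. Set

$$\alpha(a)=\alpha_\nu-\frac a{(e_1U^2\tilde\mu_\alpha)|_{\alpha=\alpha_\nu}}.$$

As $d\alpha/da$ is exponentially small, (10) gives $-e_1U^2\tilde\mu\to a$ in $C^4$. Now (11) yields the stated limit.

During the local passage $|p|$ increases to a value near $|p_0|$ and $|q|$ decreases, so the orbit stays in the box. During the global passage it stays close to $\Gamma$. Hence it lies in $\mathcal N$. ∎

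### 3.4 Proof of Theorem 2

We use the following result of Mora and Viana [6] and of Newhouse and Robinson [20,21]; see also [16].

**Theorem 7.** *Let a $C^\infty$ one-parameter family of surface diffeomorphisms generically unfold a quadratic homoclinic tangency of a saddle fixed point. Suppose that its multipliers satisfy $0<\sigma_1<1<\sigma_2$, $\sigma_1\sigma_2<1$ and Sternberg's nonresonance conditions up to a sufficiently high finite order. Then, arbitrarily near the tangency parameter, there are:*

- *a set of positive measure of parameters with a Hénon-like strange attractor;*
- *an interval in which a residual set of parameters gives infinitely many hyperbolic sinks.*

*These attractors can be taken in any given neighborhood of the closure of the tangency orbit.*

The nonresonance conditions hold on an open set of pairs $(\sigma_1,\sigma_2)$, which contains all pairs with $\log\sigma_1/\log\sigma_2$ irrational.

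**A homoclinic tangency.** Let $\varphi_a(X)=a-X^2$, and let $X_-(a)=-(1+\sqrt{1+4a})/2$ be its left fixed point. At $a=2$ this point is $-2$, its multiplier is $4$, and $\varphi_2^2(0)=-2$.

Using the left inverse branch, choose $X_0$ close to $-2$ and $n\ge1$ with $\varphi_2^n(X_0)=0$ and $(\varphi_2^n)'(X_0)\neq0$. At $(X_0,2)$, the function $\Delta(X,a)=\varphi_a^{n+2}(X)-X_-(a)$ satisfies

$$\Delta=\Delta_X=0,\qquad\Delta_{XX}=8\big((\varphi_2^n)'(X_0)\big)^2\neq0,\qquad\Delta_a=-\tfrac83.$$

For the limit map $(\varphi_a(X),0)$, the local unstable and stable manifolds of $(X_-,0)$ are a horizontal and a vertical segment. Local invariant manifolds of a hyperbolic fixed point vary continuously in the smooth topology, also for noninvertible maps [22]. So for small $\nu$ the family $F_{\nu,a}$ generically unfolds a quadratic homoclinic tangency, at a parameter near $2$ that depends continuously on $\nu$.

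At that parameter $\sigma_2\to4$ and $\sigma_1\to0$ as $\nu\to0$. Also $\sigma_1>0$, because the return map preserves orientation. The ratio $\log\sigma_1/\log\sigma_2$ is continuous in $\nu$ and tends to $-\infty$. It is therefore irrational for arbitrarily small values of $\nu$.

**A trapping region with transient chaos.** Let $a_3\approx1.755$ be the real root of $a(a-1)^2=1$. Then $0$ has period three under $\varphi_{a_3}$, and the interval $\mathcal J=[-9/5,9/5]$ is mapped into its interior. The points of $\mathcal J$ not attracted to this cycle form a compact, totally disconnected, uniformly expanding set $\mathcal K$ of positive entropy [23].

Let $F$ be an embedding sufficiently $C^2$-close to $(\varphi_{a_3}(X),0)$. It maps $\mathcal J\times[-1,1]$ into its interior. It has a sink of period three, which attracts every point of this rectangle outside a small neighborhood of $\mathcal K\times[-1,1]$.

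By persistence of hyperbolic sets of maps [22], the maximal invariant set in that neighborhood is hyperbolic of saddle type and conjugate to the inverse limit of $\varphi_{a_3}|_{\mathcal K}$. It has positive entropy, so it contains a horseshoe. It is totally disconnected, so none of its basic sets is an attractor, and its stable set has zero area [24]. Thus almost every point of the rectangle tends to the sink.

**Passage to the HNN.** Fix $\nu>0$ small enough for both constructions, with $\log\sigma_1/\log\sigma_2$ irrational. Let $A(a)$, $a\in[1,3]$, be the resulting matrices of Section 2.2. Consider

$$W(a,E)=\mathrm{Id}+\tau\big(A(a)+E\big),\qquad1<a<3,$$

where $E$ ranges over a small open ball $\mathcal B$ of traceless matrices and $\tau>0$ is small and fixed.

Since $\operatorname{tr}A(a)=-\alpha(a)$, the pair $(a,E)$ is a coordinate system on an open set $\mathcal O$. This set is as close to $\mathrm{Id}$ as we wish. By Lemmas 3 and 4, for every $W\in\mathcal O$ the origin is the only equilibrium and is exponentially stable. A neighborhood of it is attracted to it, so all the sets found below are hidden.

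The return times are bounded for fixed $\nu$. Hence the return maps of the rescaled system (1) are $C^4$-close to $F_{\nu,a}$, and their orbit segments lie in $\mathcal N$. Transferring them to a fixed transversal plane makes them $C^\infty$. The hypotheses of Theorem 7 are open, so they hold for the family $a\mapsto W(a,E)$ for every $E\in\mathcal B$.

*Statement 1.* For each $E$, a set of $a$ of positive measure gives a strange attractor of the return map. Its suspension $H_1$ lies in $\mathcal N$, so $H_2=-H_1$ is a second strange attractor, disjoint from the first. By Fubini's theorem, these weights do not form a null set.

*Statement 2.* The weights with infinitely many hyperbolic stable cycles form a $G_\delta$ set, since having at least $n$ such cycles is an open condition. For each $E$, this set is dense in some $a$-interval with rational endpoints. By Baire's theorem, one interval serves for a set of $E$ that is dense in a smaller ball. Our $G_\delta$ set is dense, hence residual, in the product of that interval and that ball.

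*Statement 3.* For $a$ near $a_3$ and $E\in\mathcal B$, take $N_1$ to be the union of the forward orbits of the interior of $\mathcal J\times[-1,1]$. It lies in $\mathcal N$ and has the required properties.

Finally, $A(a)\in\mathcal W$. Restricting $E$ to $\mathcal W$ proves all three statements within $\mathcal W$. ∎

### 3.5 Minimality

The networks in $\mathcal W$ have three neurons and four connections between distinct neurons. Neither number can be reduced.

**Proposition 8.** *An HNN with at most two neurons, or with three neurons and at most three nonzero off-diagonal weights, has no strange attractor.*

*Proof.* A forward orbit that is dense in a compact invariant set is recurrent. It suffices to show that recurrent orbits are stationary or periodic. For at most two neurons this is the Poincaré–Bendixson theorem.

Suppose there are three neurons and the connection graph is not strongly connected. Then one neuron, or a pair, evolves autonomously. In the first case that neuron is constant along a recurrent orbit, and the remaining system is planar. In the second case the pair is stationary or periodic. The third neuron then obeys a scalar periodic equation with an increasing period map, so the orbit converges to an equilibrium or a cycle. Being recurrent, it coincides with that limit.

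A strongly connected graph with three edges is a ring. Since $f'>0$, the network is then a monotone cyclic feedback system. By [25], each of its $\omega$-limit sets is a cycle or consists of equilibria and orbits connecting them. The claim follows. ∎

Statement 3 of Theorem 2 is a rigorous counterpart of the picture in [7]. Typical orbits starting near the horseshoes are chaotic for as long as desired and then settle on one of two symmetric cycles. Statement 1 shows that, with the same wiring, hidden chaos can last forever. By [26, Theorem 9], the weights in statement 1 can also be chosen so that $H_{1,2}$ carry SRB measures.

The theorem does not concern the particular numerical matrix of [7], and the thresholds for $\varepsilon,\gamma,\nu,\tau$ are not quantified. We also leave open whether three neurons admit a hidden chaotic attractor that persists under every small change of the weights.
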